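\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\one}{{\bf 1}}
\newcommand{\scalprod}[2]{\left\langle {#1}, {#2}\right\rangle}
\newcommand{\dom}{{\cal D}}
\newcommand{\RE}{{\rm Re\,}}
\newcommand{\IM}{{\rm Im\,}}
\newcommand{\ran}{{\rm Ran\,}}
\renewcommand{\ker}{{\rm Ker\,}}
\newcommand{\h}{{\cal H}}
\newcommand{\kk}{{\cal K}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\rx}{{\mathbb R}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\Pbar}{{\,\overline{\!P}}}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\newcommand{\qed}{\hfill$\blacksquare$}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A commutator proof of the structure theorems\\ for level shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
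\maketitle

\begin{abstract}
Merkli proved that the level shift operators of a small quantum system coupled to a thermal reservoir have a reflection symmetry, and that the one at zero energy has no real part if the levels of the small system are simple. He also gave a formula for its action on the Gibbs vector.

We give short proofs of these results in their full generality. The last two are derived from one commutator identity, which turns the real part of the second order shift into a first order shift. We use no Feshbach reduction, no resolvent of the coupled Liouville operator and no perturbation theory of KMS states.

The argument shows in addition that both sides of Merkli's formula are zero. Thus the Gibbs vector lies in the kernel whether or not the first order shift vanishes.
\end{abstract}

\section{Introduction and main results}

The evolution of a small system in contact with a heat bath is generated by a Liouville operator $L_\lambda=L_0+\lambda I$. Let $P_e$ project onto the unperturbed bound states with Bohr frequency $e$. The eigenvalue $e$ is moved at first order in $\lambda$ by $P_eIP_e$, and at second order by the {\it level shift operator} $\Lambda_e$. Spectral proofs of return to equilibrium \cite{JP,BFS,DJ} rest on information about these operators, above all about the kernel of $\Lambda_0$.

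For a given model such information can be read off from an explicit formula, see e.g.\ \cite{BFS,DJ,KMS}. Derezi\'nski and Jak\v{s}i\'c \cite{DJlso} showed that for thermal reservoirs the level shift operator is similar to the generator found by Davies \cite{Davies}. Derezi\'nski and Fr\"uboes \cite{DF} described $\ker(\IM\Lambda_0)$ when the small system is finite dimensional, $P_0IP_0=0$ and $\Lambda_0$ exists. An abstract treatment under a limiting absorption principle, again with $P_eIP_e=0$, is given in \cite{KM}.

The work closest to ours is that of Merkli \cite{M}. He allows an arbitrary KMS reservoir, an infinite dimensional small system and an unbounded interaction, and he does not assume that the limit defining $\Lambda_e$ exists. His three main results are the first, second and fourth theorem of \cite[Section 1.2]{M}. To see that $\RE\Lambda_0=0$ for simple levels, he splits a time integral into four terms, removes two by parity and evaluates the matrix elements of the others. The Gibbs vector is handled by a separate argument. It starts from the theorem that $L_\lambda$ annihilates the perturbed KMS vector \cite{DJP}, performs a Feshbach reduction at complex energy, takes the limit $\lambda\to0$ under a continuity hypothesis on the coupled resolvent, and ends with an analytic continuation.

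\medskip

In this paper we obtain both facts from a single observation. The vectors in $\ran P_0$ are operators commuting with the Hamiltonian $H$ of the small system. A {\it first} order shift acts on them as a commutator with another such operator, so it annihilates all functions of $H$. Now $\i[I(t),I]$, where $I(t)$ is the freely evolved interaction, has the same algebraic form as $I$, and $\RE\Lambda_0$ is a time integral of its first order shifts. Hence
\begin{equation}
\RE\Lambda_0\ \mbox{ annihilates every function of $H$.}
\label{idea}
\end{equation}
If the levels are simple then every vector in $\ran P_0$ is a function of $H$. The Gibbs vector is one in all cases.

Several ingredients are borrowed. Writing a second order effective Hamiltonian as a commutator is the idea of the Schrieffer--Wolff transformation \cite{SW,BDL}. That the Hamiltonian part of the weak coupling dynamics is a commutator with a ``Lamb shift'' commuting with $H$ is familiar from \cite{Davies,DJ,DF}. The proof of the reflection symmetry, the time integral for the resolvent and the spectral cutoff of the interaction are taken from \cite{M}, which also exploits the commutativity of the two halves of $I$. Our contribution is the direct proof of (\ref{idea}) in the general setting, and its use in place of both the matrix calculation and the Feshbach argument.

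\medskip

Section \ref{setting} fixes the setting. The three results of \cite{M}, the second in a stronger form, are Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} of Section \ref{results}. Section \ref{degenerate} contains the example needed for degenerate levels, and the remaining proofs are in Section \ref{proofs}. We do not revisit the concrete models studied in \cite{M}.

\subsection{Open quantum systems}
\label{setting}

Fix $0<\beta<\infty$. The small system has a Hilbert space $\kk$, of finite or infinite dimension, and a Hamiltonian $H$ with ${\rm tr}\,\e^{-\beta H}<\infty$. Let $\{\varphi_i\}$ be an orthonormal eigenbasis, $H\varphi_i=E_i\varphi_i$, and let $p_E$ be the (finite rank) spectral projection of $H$ for the eigenvalue $E$. We identify $\h_{\rm S}=\kk\otimes\kk$ with the Hilbert--Schmidt operators on $\kk$ through $\varphi_i\otimes\varphi_j=|\varphi_i\rangle\langle\varphi_j|$. The algebra $\mm_{\rm S}={\cal B}(\kk)\otimes\one$ then acts by left multiplication and its commutant by right multiplication. The Gibbs vector, the modular conjugation and the Liouville operator $L_{\rm S}=H\otimes\one-\one\otimes H$ are given by
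\[
\Psi_\beta=\frac{\e^{-\beta H/2}}{({\rm tr}\,\e^{-\beta H})^{1/2}},\qquad J_{\rm S}\xi=\xi^*,\qquad \e^{\i tL_{\rm S}}\xi=\e^{\i tH}\xi\,\e^{-\i tH}.
\]

The reservoir is any von Neumann algebra $\mm_{\rm R}$ on a Hilbert space $\h_{\rm R}$, together with a dynamics $\e^{\i tL_{\rm R}}\cdot\e^{-\i tL_{\rm R}}$ and a cyclic and separating $\beta$-KMS unit vector $\Phi_\beta$, with $L_{\rm R}\Phi_\beta=0$. Its modular conjugation $J_{\rm R}$ fixes $\Phi_\beta$. On $\h=\h_{\rm S}\otimes\h_{\rm R}$ we set
\[
\mm=\mm_{\rm S}\otimes\mm_{\rm R},\quad L_0=L_{\rm S}+L_{\rm R},\quad J=J_{\rm S}\otimes J_{\rm R},\quad \Omega_{\beta,0}=\Psi_\beta\otimes\Phi_\beta .
\]
From modular theory \cite[Sections 2.5 and 5.3]{BR} we need that $J$ is an antiunitary involution with
\begin{equation}
J\mm J=\mm',\qquad JL_0J=-L_0,
\label{tomita}
\end{equation}
and the KMS condition in the form
\begin{equation}
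\e^{-\beta L_0/2}X\Omega_{\beta,0}=JX\Omega_{\beta,0}\qquad\mbox{for } X=X^*\in\mm.
\label{kms}
\end{equation}

The coupling is a selfadjoint operator $V$ affiliated with $\mm$, and
\[
I=V-JVJ\qquad\mbox{on } \dom(V)\cap\dom(JVJ).
\]
The following two conditions, for $\lambda$ near zero, are among the standing assumptions of \cite{M}. We need them only where the perturbed KMS vector occurs.
\begin{itemize}
\item[{\bf B1}] $L_0+\lambda V$, defined on $\dom(L_0)\cap\dom(V)$, has a selfadjoint closure $A_\lambda$.
\item[{\bf B2}] $\Omega_{\beta,0}\in\dom(\e^{-\beta A_\lambda/2})$.
\end{itemize}
That vector is
\begin{equation}
\Omega_{\beta,\lambda}=c_\lambda\,\e^{-\beta A_\lambda/2}\Omega_{\beta,0},\qquad c_\lambda=\|\e^{-\beta A_\lambda/2}\Omega_{\beta,0}\|^{-1}.
\label{pert}
\end{equation}

A system with several reservoirs at different temperatures is described instead by a non-symmetric generator and a reference vector $\psi_\lambda$. All we use of this situation is the following.
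\begin{itemize}
\item[{\bf C}] $L_0$ is selfadjoint, $W$ is bounded, and $(L_0+\lambda W)\psi_\lambda=0$ for all real $\lambda$ near zero.
\end{itemize}

\subsection{Main results}
\label{results}

\subsubsection{Systems close to equilibrium}

For an eigenvalue $e$ of $L_{\rm S}$ let $P_e$ be the orthogonal projection onto $\ker(L_{\rm S}-e)\otimes\cx\Phi_\beta$, and let $\Pbar_e=\one-P_e$. Both commute with $L_0$. We suppress the factor $\Phi_\beta$ in vectors of $\ran P_e$. Thus $\ran P_0$ is the space of Hilbert--Schmidt operators commuting with $H$, and $\Omega_{\beta,0}$ is identified with $\Psi_\beta$. The basic hypothesis is
\begin{itemize}
\item[{\bf A1}$_e$] $IP_e$ is a bounded operator on $\h$.
\end{itemize}
By the closed graph theorem this says that $\ran P_e\subset\dom(V)\cap\dom(JVJ)$. The operator $P_eI$ then has the bounded extension $(IP_e)^*$, and we set
\begin{equation}
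\Lambda_e(\epsilon)=P_eI\Pbar_e(L_0-e-\i\epsilon)^{-1}IP_e,\qquad \epsilon\in\rx\setminus\{0\}.
\label{lso}
\end{equation}
The level shift operator $\Lambda_e$ is the weak limit of (\ref{lso}) on a dense domain as $\epsilon\downarrow0$, whenever there is one. Since $L_0P_0=0$, the real and imaginary parts for $e=0$ are
\begin{equation}
\RE\Lambda_0(\epsilon)=P_0I\frac{L_0}{L_0^2+\epsilon^2}IP_0,\qquad
\Gamma_0(\epsilon):=\IM\Lambda_0(\epsilon)=P_0I\frac{\epsilon\Pbar_0}{L_0^2+\epsilon^2}IP_0.
\label{reim}
\end{equation}

\begin{theorem}
\label{thmA}\ 
\begin{itemize}
\item[(a)] Conditions {\rm A1}$_e$ and {\rm A1}$_{-e}$ are equivalent, and they imply $J_{\rm S}\Lambda_e(\epsilon)J_{\rm S}=-\Lambda_{-e}(\epsilon)$.
\item[(b)] Let {\rm A1}$_0$ hold and let all eigenvalues of $H$ be simple. Then $\Lambda_0(\epsilon)=\i\Gamma_0(\epsilon)$. The operator $\Gamma_0(\epsilon)$ is selfadjoint, it is nonnegative for $\epsilon>0$, and its matrix in the basis $\{\varphi_i\otimes\varphi_i\}$ is real. These properties pass to $\Lambda_0=\i\Gamma_0$ if this limit exists.
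\item[(c)] For every $H$ with a degenerate eigenvalue there are a reservoir and a $V\in\mm$ such that $\Lambda_0$ exists, and such that $\Lambda_0$ and all $\Lambda_0(\epsilon)$ have a diagonal matrix element in the basis $\{\varphi_i\otimes\varphi_j\}$ which is neither real nor purely imaginary. In particular, the real and imaginary parts of these operators are nonzero.
\end{itemize}
\end{theorem}

\noindent
{\bf Remark.\ } The property $\Gamma_0(\epsilon)\geq0$ is what \cite{M} calls positive definiteness. If $\Gamma_0$ is only densely defined then it is symmetric and nonnegative on its domain, and selfadjointness refers to its Friedrichs extension.

\medskip

The second theorem concerns the Gibbs vector. We keep the label used in \cite{M} for the condition
\begin{itemize}
\item[{\bf A3}] The derivative $\partial_\lambda|_{\lambda=0}\,\Omega_{\beta,\lambda}$ exists in the norm of $\h$.
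\end{itemize}

\begin{theorem}
\label{thmB}
Let {\rm A1}$_0$ hold.
\begin{itemize}
\item[(a)] $\Lambda_0(\epsilon)\Psi_\beta\to0$ in norm as $\epsilon\to0$. Hence $\Lambda_0\Psi_\beta=0$ if $\Lambda_0$ exists.
\item[(b)] If {\rm B1}, {\rm B2} and {\rm A3} hold as well, then
\begin{equation}
\lim_{\epsilon\to0}\Lambda_0(\epsilon)\Omega_{\beta,0}=P_0IP_0\ \partial_\lambda|_{\lambda=0}\,\Omega_{\beta,\lambda}=0.
\label{formula}
\end{equation}
\end{itemize}
\end{theorem}

\noindent
{\bf Remarks.\ } 1) The first equality in (\ref{formula}) is Merkli's formula. He proves it under a further hypothesis, A2, on the continuity in $\lambda$ of the reduced resolvent of $L_\lambda$. He deduces $\Lambda_0\Psi_\beta=0$ when $P_0IP_0=0$.

2) The proof in \cite{M} uses that $\ran P_0$ is the whole kernel of $L_0$. Here $\ker L_{\rm R}$ may be larger than $\cx\Phi_\beta$.

\subsubsection{Systems far from equilibrium}

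In the next statement $Q$ is the orthogonal projection onto $\ker L_0$ and $\overline Q=\one-Q$.

\begin{theorem}
\label{thmC}
Let {\rm C} hold, and let $\psi_\lambda$ have a norm derivative $\psi_0'$ at $\lambda=0$. Then
\begin{equation}
\lim_{\epsilon\to0}QW\overline Q(L_0-\i\epsilon)^{-1}WQ\psi_0=QWQ\psi_0'.
\label{far}
\end{equation}
\end{theorem}

\section{Hamiltonians with degenerate spectrum}
\label{degenerate}

We prove Theorem \ref{thmA}(c) by coupling only one of the degenerate states to the reservoir. The level shift operator is then diagonal.

Take the free Fermi gas with dispersion $\omega(k)=|k|$ in the Araki--Wyss representation \cite{AWyss}. Here $\h_{\rm R}$ is the tensor product of two antisymmetric Fock spaces over $L^2(\rx^3)$, $\Phi_\beta$ is the vacuum, $L_{\rm R}=\d\Gamma(\omega)\otimes\one-\one\otimes\d\Gamma(\omega)$, and $\mm_{\rm R}$ is generated by the bounded operators
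\[
a_\beta^*(f)=a^*(\sqrt{1-\mu}\,f)\otimes\one+(-1)^N\otimes a(\sqrt\mu\,\overline f),\qquad \mu=(1+\e^{\beta\omega})^{-1}.
\]
Let $f(k)=(4\pi)^{-1/2}|k|^{-1}$ for $|k|\leq1$ and $f(k)=0$ otherwise, and put $B=a^*_\beta(f)+a_\beta(f)$. The vector $B\Phi_\beta$ is orthogonal to $\Phi_\beta$. It is the sum of the one-particle states $\sqrt{1-\mu}\,f$ in the first factor and $\sqrt\mu\,f$ in the second, so
\begin{align*}
z(\epsilon):=\scalprod{B\Phi_\beta}{(L_{\rm R}-\i\epsilon)^{-1}B\Phi_\beta}
&=\int_0^1\Big(\frac{1-\mu}{\omega-\i\epsilon}-\frac{\mu}{\omega+\i\epsilon}\Big)\d\omega\\
&=\int_0^1\frac{\omega\tanh(\beta\omega/2)+\i\epsilon}{\omega^2+\epsilon^2}\,\d\omega .
\end{align*}
This number has nonzero real and imaginary parts, and so does its limit
\[
z(0_+)=\int_0^1\frac{\tanh(\beta\omega/2)}{\omega}\,\d\omega+\frac{\i\pi}{2}.
\]

Label the eigenvectors so that $E_1=E_2$, and choose $V=|\varphi_1\rangle\langle\varphi_1|\otimes\one\otimes B$. Like every selfadjoint element of $\mm$, it satisfies A1$_e$ and B1, and also B2 by \cite{Araki}. We have
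\[
I\,\varphi_i\otimes\varphi_j\otimes\Phi_\beta=\varphi_i\otimes\varphi_j\otimes(\delta_{i1}B\Phi_\beta-\delta_{j1}J_{\rm R}B\Phi_\beta).
\]
Hence $\Lambda_0(\epsilon)$ is diagonal in the basis $\{\varphi_i\otimes\varphi_j:E_i=E_j\}$. The entry for the pair $(i,j)$ is $z(\epsilon)$ if $i=1\neq j$, and zero if $i,j\neq1$. It is $-\overline{z(\epsilon)}$ if $j=1\neq i$, by Theorem \ref{thmA}(a). For $i=j=1$ it tends to zero by Theorem \ref{thmB}(a), because $\Psi_\beta$ has a nonzero component along $\varphi_1\otimes\varphi_1$. So $\Lambda_0$ exists as a norm limit, and the pair $(1,2)$ gives the required matrix element. \qed

\section{Proofs}
\label{proofs}

We abbreviate $P=P_0$ and $\Omega=\Omega_{\beta,0}$.

\subsection{Proof of Theorem \ref{thmA}}

(a) The map $J$ sends $\varphi_i\otimes\varphi_j\otimes\Phi_\beta$ to $\varphi_j\otimes\varphi_i\otimes\Phi_\beta$, so $JP_eJ=P_{-e}$. Moreover $JIJ=-I$, and $J(L_0-e-\i\epsilon)^{-1}J=-(L_0+e-\i\epsilon)^{-1}$ by (\ref{tomita}). The two claims follow on conjugating $IP_e$ and (\ref{lso}) with $J$.

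\medskip
\noindent
(b) We first compute a first order shift. Neither the lemma nor the proposition below requires $H$ to have simple spectrum.

\begin{lemma}
\label{first}
Let $X$ be selfadjoint and affiliated with $\mm$, with $\ran P\subset\dom(X)$. There is a bounded selfadjoint operator $\widehat X$ on $\kk$, commuting with $H$, such that
\[
PX\xi=\widehat X\xi,\qquad P(X-JXJ)\xi=[\widehat X,\xi]\qquad\mbox{for all }\xi\in\ran P.
\]
\end{lemma}

\noindent
{\bf Proof.\ } The space $\ran P$ is the orthogonal sum of the matrix algebras $p_E{\cal B}(\kk)p_E$. Right multiplication by an element of one of them belongs to $\mm'$ and commutes with $P$, so it commutes with the bounded selfadjoint operator $PXP$. Therefore $PXP$ preserves each summand, and acts there as left multiplication by the image $x_E$ of the unit $p_E$. We have $x_E=x_E^*$ and $\|x_E\|\leq\|PXP\|$, and we take $\widehat X=\bigoplus_Ex_E$. Finally, $PJXJ\xi=JPX\xi^*=(\widehat X\xi^*)^*=\xi\widehat X$. \qed

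\medskip

The next statement is the precise form of (\ref{idea}).

\begin{proposition}
\label{key}
Let {\rm A1}$_0$ hold. If $\xi\in\ran P$ is a function of $H$, then $(\RE\Lambda_0(\epsilon))\,\xi=0$ for all $\epsilon\neq0$.
\end{proposition}

\noindent
{\bf Proof.\ } Let $V$ be bounded at first. Write $Y(t)=\e^{\i tL_0}Y\e^{-\i tL_0}$ and put $X=\i[V(t),V]$, a selfadjoint element of $\mm$. By (\ref{tomita}), $I(t)=V(t)-JV(t)J$, and $\mm$ commutes with $J\mm J$. As $J$ is antilinear, this gives
\begin{equation}
\i[I(t),I]=X-JXJ.
\label{comm}
\end{equation}
Since $L_0P=0$, we also have $\i P[I(t),I]P=2PI\sin(tL_0)IP$. By (\ref{comm}) and Lemma \ref{first}, this operator maps $\xi$ to $[\widehat X,\xi]$, which is zero because $\widehat X$ commutes with $H$. Thus
\begin{equation}
\scalprod{I\eta}{\sin(tL_0)I\xi}=0\qquad\mbox{for all }\eta\in\ran P,\ t\in\rx.
\label{sine}
\end{equation}
For unbounded $V$ apply (\ref{sine}) to $V_n=V\chi(|V|\leq n)\in\mm$. Since $V_n-JV_nJ\to I$ on every vector of $\dom(V)\cap\dom(JVJ)$, relation (\ref{sine}) holds for $V$ too. The claim now follows from (\ref{reim}) and $\int_0^\infty\e^{-|\epsilon|t}\sin(tx)\,\d t=x/(x^2+\epsilon^2)$. \qed

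\medskip

If the eigenvalues of $H$ are simple then every $\xi\in\ran P$ is a function of $H$, so $\Lambda_0(\epsilon)=\i\Gamma_0(\epsilon)$. By (\ref{reim}), $\Gamma_0(\epsilon)$ is selfadjoint, and nonnegative for $\epsilon>0$. By (a) it commutes with $J_{\rm S}$, which fixes each $\varphi_i\otimes\varphi_i$, so its matrix is real. Symmetry, nonnegativity and reality of matrix elements are preserved by weak limits. This proves (b). Part (c) is shown in Section \ref{degenerate}. \qed

\subsection{Proof of Theorem \ref{thmB}}

The function $g(x)=\tanh(\beta x/4)/x$ is smooth and bounded on $\rx$, and $1-\e^{-\beta x/2}=xg(x)(1+\e^{-\beta x/2})$. So for any selfadjoint $A$,
\begin{equation}
w=\e^{-\beta A/2}u\qquad\Longrightarrow\qquad u-w=A\,g(A)(u+w).
\label{tanh}
\end{equation}

\noindent
(a) Relation (\ref{kms}) for $V_n$ and the closedness of $\e^{-\beta L_0/2}$ give $JV\Omega=\e^{-\beta L_0/2}V\Omega$. By (\ref{tanh}), $I\Omega=V\Omega-JV\Omega=L_0\zeta$ for some $\zeta\in\dom(L_0)$. As $\Psi_\beta$ is a function of $H$, Proposition \ref{key} yields
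\[
\Lambda_0(\epsilon)\Omega=\i\Gamma_0(\epsilon)\Omega=\i PI\,\frac{\epsilon L_0}{L_0^2+\epsilon^2}\,\zeta .
\]
The functions $\epsilon x/(x^2+\epsilon^2)$ are bounded by $1/2$ and tend to zero at every $x\in\rx$ as $\epsilon\to0$. Since $PI$ is bounded, (a) follows from the spectral theorem.

\medskip
\noindent
(b) By (a), it remains to show that $T=PIP$ annihilates the derivative in (\ref{formula}). Lemma \ref{first} gives
\begin{equation}
T\Omega=[\widehat V,\Psi_\beta]=0,\qquad TV\Omega=[\widehat V,\widehat V\Psi_\beta]=0.
\label{two}
\end{equation}
From $A_\lambda P=\lambda VP$ we get $PA_\lambda=\lambda(VP)^*$ on $\dom(A_\lambda)$. Now apply $T$ to (\ref{tanh}), with $A=A_\lambda$, $u=c_\lambda\Omega$ and $w=\Omega_{\beta,\lambda}$ as in (\ref{pert}). Using $T\Omega=0$ we find
\begin{equation}
T\,\frac{\Omega_{\beta,\lambda}-\Omega}{\lambda}=-T(VP)^*\,g(A_\lambda)(c_\lambda\Omega+\Omega_{\beta,\lambda}).
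\label{quot}
\end{equation}
Let $\lambda\to0$. Then $\Omega_{\beta,\lambda}\to\Omega$ by A3. The numbers $c_\lambda$ stay bounded, since $c_\lambda\leq\e^{\beta\lambda\scalprod{\Omega}{V\Omega}/2}$ by Jensen's inequality. Also $g(A_\lambda)\Omega\to g(0)\Omega$, because $|g(x)-g(0)|\leq C|x|$ and $A_\lambda\Omega=\lambda V\Omega\to0$. The right side of (\ref{quot}) is therefore $-(c_\lambda+1)g(0)\,TV\Omega+o(1)$, which tends to zero by (\ref{two}). \qed

\subsection{Proof of Theorem \ref{thmC}}

We differentiate the eigenvalue equation, as in Rayleigh--Schr\"odinger theory. Condition C gives $L_0\psi_0=0$, so $Q\psi_0=\psi_0$, and
\[
L_0\,\frac{\psi_\lambda-\psi_0}{\lambda}=-W\psi_\lambda\qquad(\lambda\neq0).
\]
Since $L_0$ is closed, $\psi_0'\in\dom(L_0)$ and $L_0\psi_0'=-W\psi_0$. Applying $Q$ to these two equations shows that $QW\psi_\lambda=0$ for all small $\lambda$, whence $QW\psi_0'=0$. As $L_0(L_0-\i\epsilon)^{-1}\to\overline Q$ strongly for $\epsilon\to0$, we conclude that
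\[
QW\overline Q(L_0-\i\epsilon)^{-1}W\psi_0=-QW\frac{L_0}{L_0-\i\epsilon}\,\psi_0'\ \longrightarrow\ -QW\overline Q\psi_0'=QWQ\psi_0'.
\]
This is (\ref{far}). \qed

\end{document}
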